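# Dixmier's conjecture on the denominator of the Poincaré series of binary forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Dixmier's 1985 conjecture giving the denominator, in lowest terms, of the Poincaré series of the invariants of a binary form of any degree. For all large degrees we also prove the positivity of the numerator predicted by his conjecture on systems of parameters. Our method for locating poles also applies to matrix invariants, where it disproves a conjecture of Berele.

## 1. Results

Let $V_n$ be the space of complex binary forms of degree $n\ge3$, and let $P_n(t)$ be the Hilbert (Poincaré) series of $\mathbb C[V_n]^{SL_2}$. Put
$$
B_n(t)=\begin{cases}
\prod_{i=2}^{n-1}(1-t^{2i}), & n\text{ odd},\\[3pt]
(1+t)\prod_{i=2}^{n-1}(1-t^i), & n\equiv2\pmod4,\\[3pt]
\dfrac{1+t}{1+t^{n/2-1}}\prod_{i=2}^{n-1}(1-t^i), & n\equiv0\pmod 4.
\end{cases}
$$

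Dixmier [Di] proved that $B_nP_n$ is a polynomial. His Conjecture 1 says that $B_n$ is exactly the denominator of $P_n$, and he verified this for $n\le16$. Đoković [Dj1] verified it for $n\le30$, using an algorithm later justified in [BBS].

Derksen [De] proved that $B_n$ is the *universal* denominator, that is, the least common multiple of the denominators of the Hilbert series of all homogeneous ideals. He left Dixmier's conjecture open because the Hilbert series of the ring itself might have accidental cancellations, as happens for the alternating group $A_{10}$. To my knowledge, these are the best previous results.

**Theorem A.** *For every $n\ge3$, the denominator of $P_n$ in lowest terms is $B_n$.*

Dixmier also conjectured that, apart from a few small $n$, there is a homogeneous system of parameters of degrees
$$
(d_1,\dots,d_{n-2})=\begin{cases}(4,6,8,\dots,2n-2),&n\text{ odd},\\ (2,4,5,6,6,7,\dots,n-1),&n\equiv2\pmod 4,\\ (2,3,4,\dots,n-1),&n\equiv0\pmod4.\end{cases}
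$$
See [BDP, §3]. The ring is Cohen–Macaulay, so this would force $P_n(t)\prod(1-t^{d_i})$ to have nonnegative coefficients. The previous evidence known to me consists of computations for $n\le30$ and results on the first few coefficients [Di, Dj1].

**Theorem B.** *For all sufficiently large $n$, every coefficient of the polynomial $P_n(t)\prod_i(1-t^{d_i})$ is nonnegative.*

We do not compute the threshold, and we do not prove that the system of parameters exists.

Finally, let $H_{n,k}$ be the Hilbert series of the invariants of $k\ge2$ matrices of size $n\times n$ under simultaneous conjugation. Berele [Be, Conjecture 1] conjectured a formula for its least denominator. The formula amounts to saying that, for $2\le d\le n$, the pole at a primitive $d$th root of unity has order
$$
(k-1)\Big(n-1+2\sum_{1\le j\le n/d}(n-jd)\Big)+k\cdot\mathbf 1_{d\mid n}. \tag{1}
$$
This was known for $n=2$, for $n=3$ with $k\le100$, and for $n\le6$ with $k=2$ [Be, Dj2].

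Call a vector $\mathbf n=(n_i)_{i\in\mathbb Z/d}$ of positive integers *admissible* if $n_i\le kn_{i\pm1}$ for all $i$. Put
$$
\delta(\mathbf n)=1+k\sum_i n_in_{i+1}-\sum_i n_i^2 .
$$

**Theorem C.** *Let $2\le d\le n$, and let $D$ be the maximum of $\delta$ over admissible vectors with sum $n$. The pole of $H_{n,k}$ at a primitive $d$th root of unity has order at most $D$. The order equals $D$ if $k\not\equiv2\pmod4$, or if all maximizers have the same value of $\sum n_i^2$.*

*Berele's conjecture is true for $n\le8$ and all $k\ge 2$. It is false whenever $n\ge9$ and $k\ge3$, and whenever $n\ge13$ and $k=2$.*

**Method.** Cowie, Herbig, Herden and Seaton [CHHS] expand the Hilbert series of circle invariants at $t=1$ by grouping the residues of the Molien–Weyl integral. Individual residues have mixed signs, but their leading terms combine into one positive expression $\gamma_0$. Their expansion at $t=1$ was extended to $SL_2$ in [CPHHS].

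We apply this grouping at an arbitrary root of unity. The leading coefficient becomes a sum of circle coefficients $\gamma_0$, each multiplied by a cyclotomic number. Galois conjugation lets us choose the primitive root nearest to $1$. For that choice, all the cyclotomic numbers have the same argument, so the sum cannot vanish.

## 2. The leading coefficient at a root of unity

For a set $A$ of at least two nonzero integers, put
$$
\Gamma(A)=\sum_{a\in A,\ a<0}\frac{-a^{|A|-2}}{\prod_{b\in A\setminus\{a\}}(a-b)} .
$$
This is the expression for $\gamma_0$ in [CHHS, §6].

**Lemma 1.** *If $A$ contains both signs, then $\Gamma(A)>0$. Otherwise $\Gamma(A)=0$.*

*Proof.* If $A$ has only one sign, the sum is empty or vanishes by Lagrange interpolation. Otherwise let $a=\min A<0<b=\max A$. If $|A|=2$, then $\Gamma(A)=1/(b-a)$. If $|A|\ge3$, the identity $(b-a)c=b(c-a)-a(c-b)$ gives
$$
(b-a)\Gamma(A)=b\,\Gamma(A\setminus\{a\})-a\,\Gamma(A\setminus\{b\}).
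$$
This is the de Boor–Cox recurrence for B-splines. At least one of the two smaller sets contains both signs, so induction applies. ∎

Set $h=2$ for odd $n$ and $h=1$ for even $n$. Let
$$
W=\{hj/2:\ |j|\le n,\ j\equiv n \ (\mathrm{mod}\ 2)\},\qquad f(z)=1-\tfrac12(z^h+z^{-h}).
$$
The Molien–Weyl formula reads
$$
P_n(t)=\frac1{2\pi i}\oint_{|z|=1}\frac{f(z)}{\prod_{w\in W}(1-tz^w)}\frac{dz}z\qquad(|t|<1). \tag{2}
$$

Fix a root of unity $\zeta\ne1$. For $|\omega|=1$ define
$$
W_\omega=\{w\in W:\zeta\omega^w=1\}.
$$
This set never contains $0$, and it is empty for all but finitely many $\omega$.

**Lemma 2.** *Let $p\ge0$, and suppose $|W_\omega|\le p+1$ for all $\omega$. Then $P_n$ has a pole of order at most $p$ at $\zeta$. If $p\ge1$, then*
$$
\lim_{\varepsilon\downarrow0}\varepsilon^pP_n(\zeta e^{-\varepsilon})
=\sum_{|W_\omega|=p+1}\frac{f(\omega)\,\Gamma(W_\omega)}{\prod_{w\in W\setminus W_\omega}(1-\zeta\omega^w)} . \tag{3}
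$$

*Proof.* Put $t=\zeta e^{-\varepsilon}$ in (2). The integrand is regular at $z=0$, because the positive elements of $W$ have sum greater than $h$. Its poles in the unit disc lie among the points $z=\omega e^{\varepsilon/a}$ with $a\in W_\omega$ and $a<0$. These points are distinct, so the poles are simple. The residue at such a point is
$$
\frac{f(\omega e^{\varepsilon/a})}{-a\prod_{w\ne a}\big(1-\zeta\omega^we^{\varepsilon(w-a)/a}\big)} .
$$
For $w\in W_\omega\setminus\{a\}$, the corresponding factor is asymptotic to $\varepsilon(a-w)/a$. The other factors have nonzero limits. So the residue is $O(\varepsilon^{1-|W_\omega|})$, and summing the leading terms over $a$ and $\omega$ gives (3). ∎

## 3. Proof of Theorem A

Both $P_n$ and $B_n$ lie in $\mathbb Q(t^h)$, and all poles of $P_n$ are roots of unity. By Galois conjugation, it suffices to consider
$$
\zeta=e^{i\varphi},\qquad \varphi=\frac{2\pi}{hd},\qquad d\ge1 .
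$$
We must show that the pole order of $P_n$ at $\zeta$ equals the multiplicity $p$ of $\zeta$ as a root of $B_n$.

**The case $d=1$.** The pole order is the Krull dimension $n-2$, which equals $p$.

**The case $n$ even, $d=2$.** Here $\zeta=-1$. We have $p=n/2$ if $n/2$ is odd, and $p=n/2-1$ otherwise. In both cases $p\ge1$, and $p+1$ is the number of odd elements of $W$.

If $W_\omega\ne\emptyset$, then $\omega$ has even order $2e$, and $W_\omega$ consists of the odd multiples of $e$ in $W$. Hence $|W_\omega|\le|W_{-1}|=p+1$.

The set $W_\omega$ is symmetric about $0$. So each denominator in (3) equals $2\prod|1+\omega^w|^2$, the product being over positive $w\notin W_\omega$. By Lemma 1, (3) is a nonempty sum of positive numbers.

**The case $hd\ge3$.** Put $\nu=\lfloor(n-1)/d\rfloor$. Call $(n,d)$ *exceptional* if $4\mid n$, $d$ is even, and $d\mid n-2$. From the definition of $B_n$,
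$$
p=\nu-1\ \text{ in the exceptional case},\qquad p=\nu\ \text{ otherwise}.
$$
In the exceptional case $\nu d=n-2$, so $\nu$ is odd.

Steps 1 and 2 below are counts of the kind made in [De, §5] and [BDP, §3]. Step 3 rules out cancellation.

*Step 1: the sets $W_\omega$.* Suppose $W_\omega\ne\emptyset$. Then $\omega$ has order $hde$ for some $e\ge1$, and $W_\omega$ is the intersection of $W$ with a residue class modulo $hde$.

Since $\zeta^2\ne1$, the sets $W_\omega$ and $-W_\omega$ are disjoint. In particular, $W_\omega$ does not contain both endpoints of $W$. Thus $(|W_\omega|-1)hde\le h(n-1)$, that is,
$$
|W_\omega|-1\le\lfloor\nu/e\rfloor. \tag{4}
$$

If $|W_\omega|\ge2$, then $W_\omega$ contains both signs. Indeed, suppose its two smallest elements were $0<w<w+hde$. Then $hde<\max W$, so $w-hde$ would also lie in $W_\omega$, a contradiction. The negative case is symmetric.

*Step 2: among $\omega$ of order exactly $hd$, the maximum of $|W_\omega|$ is $p+1$.* These $\omega$ correspond to the residue classes prime to $hd$. Put $s=n-\nu d\ge1$. The progressions in $W$ with $\nu+1$ terms and difference $hd$ are those with first term
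$$
w=\tfrac h2(c-\nu d),\qquad |c|\le s,\quad c\equiv s\pmod2 .
$$
We look for one with $w$ prime to $hd$. When $h=2$, every element of $W$ is odd, so it is enough that $w$ be prime to $d$.

- If $s$ is odd, take $c=1$.
- If $s$ is even and $n$ is odd, then $d$ is odd. Take $c=2$.
- If $s$ and $n$ are even, then $c=2$ gives $w=1-\nu d/2$. This is prime to $d$ unless $d$ is even and $\nu d\equiv2\pmod4$. In that event $c=4$ works, provided $s\ge4$.

Together with (4), this proves the claim unless $d$ is even, $\nu d\equiv2\pmod4$ and $s=2$. That is exactly the exceptional case.

In that case the possible first terms are $-\nu d/2$, which is divisible by $d/2>1$, and $\pm1-\nu d/2$, which are even. So no class prime to $d$ meets $W$ in $\nu+1$ points. Every class meets $W$ in at least $\nu=p+1$ points. This proves the claim.

For $e\ge2$, inequality (4) gives $|W_\omega|-1\le\lfloor\nu/2\rfloor\le p/2$. Hence Lemma 2 applies. If $p=0$ we are done. If $p\ge1$, the sum (3) is nonempty and involves only $\omega$ of order exactly $hd$.

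*Step 3: all terms of (3) have the same argument.* Fix $\omega$ occurring in (3). Since $\omega^h\ne1$, Step 1 and Lemma 1 give $f(\omega)\Gamma(W_\omega)>0$.

Every $\omega^w$ is a power of $\zeta$. Split $W\setminus W_\omega$ into three parts.

1. The weights with $\omega^w=1$. These are the multiples of $hd$ in $W$, so their number $r$ does not depend on $\omega$. Each contributes $1-\zeta$ to the denominator.
2. The $p+1$ weights in $-W_\omega$. Each contributes $1-\zeta^2$.
3. The remaining weights. They form $q=(n+1-r)/2-(p+1)$ pairs $\{w,-w\}$, with $\omega^w=e^{ia\varphi}$ and $a\not\equiv0,\pm1\pmod{hd}$.

A pair of the third kind contributes
$$
(1-\zeta e^{ia\varphi})(1-\zeta e^{-ia\varphi})=2\zeta(\cos\varphi-\cos a\varphi).
$$
Because $\varphi=2\pi/(hd)$, we have $\cos\varphi>\cos a\varphi$. So this contribution is a positive multiple of $\zeta$.

Every term of (3) is therefore a positive multiple of the same number
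$$
(1-\zeta)^{-r}(1-\zeta^2)^{-p-1}\zeta^{-q}.
$$
The sum is nonzero, and the pole has order exactly $p$. ∎

## 4. Proof of Theorem B

We start with fresh notation. Put
$$
N=n+1,\qquad \Pi(t)=\prod_i(1-t^{d_i}),\qquad P_n=\sum m_kt^k,\qquad P_n\Pi=\sum a_kt^k.
$$
The letters $c,C$ denote positive constants that may change from line to line. All limits are taken as $n\to\infty$ and are uniform in the stated ranges.

Since $B_n$ divides $\Pi$, the product $P_n\Pi$ is a polynomial. By the functional equation $P_n(1/t)=(-1)^nt^{n+1}P_n(t)$ [Sp], it is palindromic of degree $\Delta=\sum d_i-n-1$. Also $a_k=0$ when $nk$ is odd. We may therefore assume that $k\le\Delta/2$ and $nk$ is even.

Let $J=\{-n/2,-n/2+1,\dots,n/2\}$, and put
$$
\chi(\theta)=\sum_{j\in J}e^{ij\theta}=\frac{\sin(N\theta/2)}{\sin(\theta/2)},\qquad
I(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{(1-\cos\theta)\,d\theta}{\prod_{j\in J}(1-te^{ij\theta})}.
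$$
For $nk$ even, Weyl's integration formula gives $m_k=[t^k]I$, and hence $a_k=[t^k](I\Pi)$.

We treat three ranges of $k$. The last two use exponential tilting, a standard device applied to partitions in a rectangle in [MPP].

### 4.1. The range $k\le(\log n)^2$

Hermite reciprocity gives
$$
m_1=0,\qquad m_2=\mathbf 1_{2\mid n},\qquad m_3=\mathbf 1_{4\mid n},\qquad m_4=\#\{(a,b)\in\mathbb Z_{\ge0}^2:2a+3b=n\}.
$$
Thus $a_0=1$ and $a_1=a_2=a_3=0$. Put $u_k=N^{k-3}/k!$. We claim that
$$
ck^{-3/2}u_k\le m_k\le Cu_k\qquad(4\le k\le(\log n)^2,\ nk\text{ even}). \tag{5}
$$
This is clear for $k=4$. For $k\ge5$, the character formula for symmetric powers gives
$$
k!\,m_k=\sum_{\rho\in S_k}T_\rho,\qquad T_\rho=\frac1\pi\int_{-\pi}^\pi\sin^2(\theta/2)\prod_l\chi(l\theta)\,d\theta ,
$$
where $l$ runs over the cycle lengths of $\rho$. We use the bounds $|\chi|\le N$ and $|\chi(\theta)\sin(\theta/2)|\le1$, and the identity $\int_{-\pi}^\pi\chi(l\theta)^2d\theta=2\pi N$.

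*The identity permutation.* These facts give $T_{\rm id}\le2N^{k-3}$. For a lower bound, cut $[0,\pi]$ at the multiples of $2\pi/N$. Let $L_1,L_2,\dots$ be the absolute values of the integrals of $\sin^k(N\theta/2)/\sin^{k-2}(\theta/2)$ over the pieces.

The $L_i$ decrease, and $L_2\le(2\cos(\pi/N))^{2-k}L_1\le L_1/2$. The signs of the integrals are all positive or alternate. Hence $T_{\rm id}\ge L_1/\pi$. For $0\le\theta\le1/(N\sqrt k)$ we have $\chi\ge N(1-1/(24k))$. Therefore $T_{\rm id}\ge ck^{-3/2}N^{k-3}$.

*The other permutations.* Suppose $\rho\ne\mathrm{id}$ has $k-\ell$ cycles. Let $g$ be the smaller of $2$ and its number of fixed points. Absorb $g$ factors $\chi(\theta)$ into the sine, and apply Cauchy–Schwarz to one remaining factor. This gives
$$
|T_\rho|\le2N^{k-\ell-g-1/2}\le2N^{k-3-\ell/6}.
$$
The second inequality holds because $\ell\ge3-g$ when $k\ge5$. There are at most $k^{2\ell}$ such permutations. Their total contribution over all $\ell\ge1$ is $O(k^2N^{-1/6})N^{k-3}$. This proves (5).

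The coefficient of $t^j$ in $\Pi$ is $O(2^j)$, since $\prod(1+2^{-d_i})$ is bounded. Also $u_{k-j}\le(k/N)^ju_k$, and $m_0,\dots,m_3\le6u_3$. For $k\ge4$ it follows that
$$
a_k\ge m_k-Cu_k\sum_{j\ge1}(2k/N)^j>0 .
$$

### 4.2. The range $(\log n)^2\le k\le Kn$

Here $K$ is any fixed number, and constants in this subsection may depend on it. Put
$$
r=\frac{k}{N+k},\qquad v=\frac r{(1-r)^2},\qquad \tau^2=Nv\asymp k,\qquad \phi(y)=\frac{1-r}{1-re^{iy}} .
$$
By Cauchy's formula, $a_k$ is a positive multiple of
$$
E=\iint_{[-\pi,\pi]^2}(1-\cos\theta)\frac{\Pi(re^{i\psi})}{\Pi(r)}\,e^{-ik\psi}\prod_{j\in J}\phi(\psi+j\theta)\,d\psi\,d\theta .
$$
The radius $r$ is bounded away from $1$. So $\Pi$, $\Pi'$ and $1/\Pi$ are uniformly bounded on $|t|\le r$, and $v$ is bounded.

Since $|\phi(y)|^{-2}=1+2v(1-\cos y)$, we have
$$
\prod_j|\phi(\psi+j\theta)|\le e^{-cv(N-\chi(\theta)\cos\psi)}\le e^{-c\tau^2\min(1,\ \psi^2+N^2\theta^2)} . \tag{6}
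$$
The last step uses $-\frac12\le\chi(\theta)/N\le1-c\min(1,N^2\theta^2)$. So the region $\psi^2+N^2\theta^2\ge1$ contributes $O(e^{-ck})$, which is smaller than every power of $n$.

In the remaining region, substitute $\psi=u/\tau$ and $\theta=w/(N\tau)$. We have
$$
\log\phi(y)=iky/N-vy^2/2+O(v|y|^3),\qquad \sum_J j=0,\qquad \sum_J j^2\sim N^3/12.
$$
Dominated convergence, justified by (6), gives
$$
N^3\tau^4E\longrightarrow\iint_{\mathbb R^2}\frac{w^2}2e^{-u^2/2-w^2/24}\,du\,dw>0 .
$$

### 4.3. The range $Kn\le k\le\Delta/2$

Here all constants are absolute. We choose $K\ge10$ at the end.

**Lemma 3.** *There is a constant $\kappa>0$ with the following property. For $t=e^{-s}$ with $s=x-i\psi$, $0<x\le\frac1{10}$ and $|\psi|\le\pi$, we have uniformly*
$$
I(t)=\mathbf 1_{|\psi|\le1/10}\,(\kappa+o(1))\,n^{-9/2}e^{3s/2}(1-t)^{2-n}+O(C^nx^{-0.6n}).
$$

*Proof.* First consider the points where $|\psi|>1/10$ or $|\theta|\ge1/n$. Let $\eta=1/1000$. Call $j\in J$ *bad* if $\psi+j\theta$ is at distance less than $\eta$ from $2\pi\mathbb Z$.

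If $|\theta|\le1/(10n)$, then $|\psi|>1/10$, and no $j$ is bad. Otherwise put $l=\lceil2\eta/|\theta|\rceil\le n/50+1$. Then $2\eta\le l|\theta|\le\pi$, so $j$ and $j+l$ are never both bad. Hence at most $(N+l)/2\le0.6n$ indices are bad.

The factor $|1-te^{ij\theta}|$ is at least $x/2$ for bad $j$, and at least $c$ otherwise. So these points contribute only to the error term.

It remains to integrate over $[-1/n,1/n]$ when $|\psi|\le1/10$. Rotate this segment about $0$ through the angle $\alpha=\arg s$, adding two arcs of radius $1/n$. For $\theta\in e^{i\alpha'}\mathbb R$ with $\alpha'$ between $0$ and $\alpha$,
$$
|s-ij\theta|\ge|s|\cos(\alpha-\alpha')\ge x .
$$
Also $|s-ij\theta|\le0.65$, so $|1-te^{ij\theta}|\ge|s-ij\theta|/2$. In particular, no pole is crossed.

On the arcs, the $n+1$ points $s-ij\theta$ are collinear with spacing $1/n$. Their moduli, in increasing order, are therefore at least $x,\frac1{2n},\frac2{2n},\dots,\frac n{2n}$. So the arcs contribute $O(C^n/x)$.

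On the rotated segment, write $\theta=sun^{-3/2}$ with $u$ real and $|u|\le\sqrt n/|s|$. Pairing $j$ with $-j$ gives
$$
\prod_{j\in J}(1-te^{ij\theta})=(1-t)^N\prod_{j>0}\Big(1+\beta_j\frac{j^2u^2}{n^3}\Big),
$$
where
$$
\beta_j=\beta\Big(\frac{\sin(j\theta/2)}{j\theta/2}\Big)^2,\qquad \beta=\Big(\frac{s/2}{\sinh(s/2)}\Big)^2 .
$$
We have $\operatorname{Re}\beta_j\ge1/2$, so the product over $j>0$ has modulus at least $c(1+u^4)$. For bounded $u$, it equals $e^{\beta u^2/24}+o(1)$. By dominated convergence, the segment contributes
$$
\frac{s^3n^{-9/2}}{4\pi(1-t)^N}\Big(\int_{\mathbb R}u^2e^{-\beta u^2/24}\,du+o(1)\Big).
$$
The integral is a positive constant times $\beta^{-3/2}$, and $s^3\beta^{-3/2}=e^{3s/2}(1-t)^3$. ∎

Put $M(t)=\Pi(t)/(1-t)^{n-2}$. For $x\ge0$, take independent random variables $X_i\in\{0,\dots,d_i-1\}$ with
$$
\Pr(X_i=l)=e^{-lx}/Z_i,\qquad Z_i=\sum_{l<d_i}e^{-lx}\asymp\min(d_i,1/x).
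$$
Let $\mu(x)$ and $\sigma^2$ be the mean and variance of $\sum X_i$. Its characteristic function is $\Phi(\psi)=M(e^{-x+i\psi})/M(e^{-x})$.

We have $\mu(0)=(\Delta+3)/2>k$ and $\mu(x)\le n/x$. So $\mu(x_1)=k$ for some $x_1\in(0,1/K]$. Choose
$$
x=\max(x_1,n^{-3/2}),\qquad \Lambda=\min(n,1/x).
$$
For large $n$ we have $\Lambda\ge K$ and $1/x\le\Lambda^{3/2}$.

Each $X_i$ is at most $2n$ and is stochastically dominated by a geometric variable of mean at most $1/x$. Hence $\mathbb EX_i^3\le C\Lambda^3$.

At least $n/2$ indices satisfy $d_i\ge n/2$. For these, $Z_i\asymp\Lambda$, and each integer in $[0,\Lambda/2-1]$ has probability at least $c/\Lambda$. It follows that $\operatorname{Var}X_i\ge c\Lambda^2$ and
$$
|\mathbb Ee^{i\psi X_i}|\le\min\Big(1-c\min(1,\Lambda^2\psi^2),\ \frac C{\Lambda|\psi|}\Big)\le(1+c\Lambda^2\psi^2)^{-1/2}\qquad(|\psi|\le\pi).
$$
The first bound in the minimum comes from the uniform part of the distribution just described. The second comes from summing the geometric series. Consequently
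$$
\sigma\asymp\sqrt n\,\Lambda,\qquad|\Phi(\psi)|\le(1+c\sigma^2\psi^2)^{-1}.
$$

Moreover $k-\mu(x)=O(\sigma)$. This is trivial if $x=x_1$. Otherwise $\Lambda=n$ and $x-x_1\le n^{-3/2}$, while $|\mu'|=O(n^3)$.

Lyapunov's central limit theorem and dominated convergence now give
$$
\sigma\int_{|\psi|\le1/10}(1+o(1))\,\Phi(\psi)e^{-i(k+3/2)\psi}\,d\psi=\sqrt{2\pi}\,e^{-(k-\mu(x))^2/(2\sigma^2)}+o(1).
$$
The real part is bounded below by a positive constant. We also have $\sigma\le Cn^{3/2}$, $|\Pi(t)|\le2^n$ for $|t|\le1$, and
$$
M(e^{-x})=\prod_i Z_i\ge\prod_{i=1}^{n-2}\frac{c\,i\Lambda}{n}\ge(c\Lambda)^{n-2}.
$$
Cauchy's formula on $|t|=e^{-x}$ and Lemma 3 yield
$$
e^{-kx}a_k\ge cn^{-6}(c\Lambda)^{n-2}-C^nx^{-0.6n}\ge(c\Lambda)^n-(C\Lambda^{0.9})^n .
$$
Since $\Lambda\ge K$, this is positive once $K$ is a large enough absolute constant. With this $K$ in §4.2, the three ranges prove Theorem B. ∎

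## 5. Proof of Theorem C

### 5.1. A geometric form of Lemma 2

Let $R$ be a finitely generated graded algebra with $R_0=\mathbb C$, and let $X=\operatorname{Spec}R$. Let $\zeta$ be a root of unity, and let $\sigma$ act in degree $j$ by $\zeta^j$. Put $D=\dim X^\sigma$. For a $D$-dimensional component $F$ of $X^\sigma$, put
$$
\gamma_0(F)=\lim_{t\to1}(1-t)^DH_{\mathbb C[F]}(t)>0,
$$
where $H$ denotes the Hilbert series.

The upper bound in the next lemma is due to Derksen [De]. The formula is a version of Lefschetz–Riemann–Roch localization [BFQ].

**Lemma 4.** *For a finitely generated graded $R$-module $M$, the pole of $H_M$ at $\zeta$ has order at most $D$. Suppose that $X$ is smooth and $M$ is free at the generic point of each $D$-dimensional component $F$ of $X^\sigma$. Let $\mathcal N_F$ and $M_F$ be the normal space and the fibre there. Then*
$$
\lim_{t\to1}(1-t)^DH_M(\zeta t)=\sum_F\frac{\gamma_0(F)\operatorname{tr}(\sigma\mid M_F)}{\det(1-\sigma\mid \mathcal N_F)} . \tag{7}
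$$

*Proof.* Every such module is filtered by shifts of modules $R/\mathfrak q$, with $\mathfrak q$ a homogeneous prime. If $V(\mathfrak q)\not\subset X^\sigma$, there is a homogeneous $y\notin\mathfrak q$ of degree $j$ with $\zeta^j\ne1$. It gives an exact sequence
$$
0\to(R/\mathfrak q)(-j)\to R/\mathfrak q\to R/(\mathfrak q,y)\to0 .
$$
Induction on the dimension of the support gives the bound on the pole.

The same induction applies to any additive function $\ell$ on modules with $\ell(M(-j))=\zeta^j\ell(M)$. It shows that $\ell$ is determined by its values on the modules $R/\mathfrak q$ with $V(\mathfrak q)\subset X^\sigma$.

The left side of (7) is such a function. Write $\mathfrak p$ for the prime of $F$ and $\mathbb C(F)$ for its residue field. Since $R_{\mathfrak p}$ is regular, a second such function is
$$
\sum_F\frac{\gamma_0(F)}{\det(1-\sigma\mid \mathcal N_F)}\sum_i(-1)^i\operatorname{tr}\big(\sigma\mid\operatorname{Tor}_i^{R_{\mathfrak p}}(M_{\mathfrak p},\mathbb C(F))\big).
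$$
The determinants are nonzero because $F$ is a component of the fixed locus of a finite-order automorphism and $X$ is generically smooth along $F$.

Both functions vanish on $R/\mathfrak q$ if $V(\mathfrak q)\subset X^\sigma$ has dimension less than $D$. Both equal $\gamma_0(F)$ on $\mathbb C[F]$, since the Tor groups are then the exterior powers of $\mathcal N_F^*$. So the two functions agree, which gives (7). ∎

### 5.2. The fixed locus for matrices

Take $R=\mathbb C[\mathrm{Mat}_n^k]^{GL_n}$ and $\zeta=e^{2\pi i/d}$ with $d\ge2$. As before, Galois conjugation reduces us to this root.

Points of $X$ are isomorphism classes of semisimple tuples $x$. Over the simple tuples, $X$ is smooth and the quotient map is a principal $PGL_n$-bundle.

Let $Q_d$ be the quiver with vertices $\mathbb Z/d$ and $k$ arrows from $i$ to $i+1$. We use the following case of the theorem of Le Bruyn and Procesi [LP]. The simple representations of $Q_d$ are either one-dimensional or have an admissible dimension vector. For each admissible $\mathbf n$, they form an irreducible family of dimension $\delta(\mathbf n)$.

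A semisimple $x$ represents a fixed point exactly when $gxg^{-1}=\zeta x$ for some $g$. Choose representatives of $\mathbb C^\times/\langle\zeta\rangle$ and group the generalized eigenspaces of $g$ accordingly. This gives a decomposition $\mathbb C^n=\bigoplus_{i\in\mathbb Z/d}E_i$ with $xE_i\subset E_{i+1}$. So $X^\sigma$ is the image of the semisimple representations of $Q_d$ of total dimension $n$. From now on, $g$ acts on $E_i$ by $\zeta^i$.

For admissible $\mathbf n$ and $\mathbf n'$, we have three facts.

1. $\delta(\mathbf n)-1=\sum n_i(kn_{i+1}-n_i)\ge(k-1)\sum n_i>0$.
2. The vector $\mathbf n+\mathbf n'$ is admissible, and
$$
\delta(\mathbf n+\mathbf n')-\delta(\mathbf n)-\delta(\mathbf n')=\sum_i n'_i(kn_{i-1}+kn_{i+1}-2n_i)-1>0 .
$$
3. Adding $1$ to a smallest entry $n_i$ preserves admissibility. It increases $\delta$ by $k(n_{i-1}+n_{i+1})-2n_i-1>0$.

With $D$ as in Theorem C, the non-simple semisimple representations of $Q_d$ therefore contribute a set of dimension less than $D$.

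Next we show that a general simple representation of $Q_d$ with admissible dimension vector remains simple when the grading is forgotten. Its ungraded socle is $g$-stable, so it is semisimple as a tuple. Its commutant is $\mathbb Z/d$-graded. The degree-zero part consists of scalars, and nonzero homogeneous elements are invertible.

If the tuple is not simple, the commutant thus contains an invertible element $u$ of degree $j$, with $j\mid d$ and $j<d$. Scale it so that $u^{d/j}=1$. Then $u$ exhibits the representation as the pullback of a simple representation of $Q_j$. These depend on only $1+(\delta(\mathbf n)-1)j/d<\delta(\mathbf n)$ parameters, which proves the assertion.

For a simple tuple, $g$ is unique up to a scalar, so there are only finitely many gradings. Hence $\dim X^\sigma=D$. Each $D$-dimensional component comes from a maximizer $\mathbf n$, and its general point is simple. So Lemma 4 applies.

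### 5.3. The arguments of the terms

Put $N_j=\sum_in_in_{i+j}$, so that $N_j=N_{-j}$ and $\sum_jN_j=n^2$. At a simple fixed point $x$, the tangent space is $\mathrm{Mat}_n^k/[\mathrm{Mat}_n,x]$. The automorphism $\sigma$ acts on it by $y\mapsto\zeta g^{-1}yg$. Therefore
$$
\det(1-\sigma\mid \mathcal N_F)=\prod_{j=1}^{d-1}(1-\zeta^j)^{kN_{j-1}-N_j}.
$$
Since $\arg(1-\zeta^j)=\pi(j/d-1/2)$, the symmetry of the $N_j$ shows that this product has argument
$$
\pi k\Big(\frac{n^2}d-\frac{N_0+N_1}2\Big).
$$

Suppose that $N_1$ differs by $b$ between two maximizers. Then $N_0$ differs by $kb$, and $kb$ is even because $N_0\equiv n\pmod2$. The two arguments differ by $\pi k(k+1)b/2$.

This difference lies in $2\pi\mathbb Z$ if $k$ is odd, if $4\mid k$, or if $b=0$. In these cases the terms of (7) for $M=R$ cannot cancel. This proves the first part of Theorem C.

### 5.4. Comparison with Berele's formula

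Write $n=qd+s$ with $0\le s<d$. The *balanced* vector has $s$ consecutive entries equal to $q+1$ and the others equal to $q$. It is admissible, with
$$
N_0=dq^2+2qs+s,\qquad N_1=N_0-\mathbf 1_{s>0}.
$$
Substitution shows that its value of $\delta$ is exactly (1). It also minimizes $N_0$.

For $d=2,3,4$, the quantity $N_1$ equals $n^2-N_0$, $(n^2-N_0)/2$ and $(n_0+n_2)(n_1+n_3)$, respectively. So the balanced vector also maximizes $N_1$. All maximizers of $\delta$ then have the same $N_0$, and (1) is correct.

Now let $n=d+s$ with $0\le s<d$. For $s=0$ there is only one admissible vector, and (1) is correct. For $s\ge1$, write $n_i=1+a_i$. Then
$$
\delta=1+(k-1)(d+2s)+G,\qquad G=k\sum a_ia_{i+1}-\sum a_i^2 .
$$
The balanced vector has $G=k(s-1)-s$. Since some $a_i$ vanishes, we may cut the cycle there and separate even and odd positions. This gives $\sum a_ia_{i+1}\le\lfloor s^2/4\rfloor$.

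**The case $s\le3$.** Here $\lfloor s^2/4\rfloor=s-1$. So the balanced vector again maximizes $N_1$, and (1) is correct. Together with the case $d\le4$, this covers all $n\le8$.

**The case $s=4$, $k\ge3$.** If all $a_i\le1$, then $G\le3k-4$. Otherwise $\sum a_i^2\ge6$, so $G\le4k-6$. This value is attained by $a=(1,2,1,0,\dots,0)$, which gives an admissible vector. All maximizers have $\sum a_i^2=6$. Hence for $n\ge9$ and $d=n-4$, the pole order exceeds (1) by $k-2$.

**The case $s=6$, $k=2$.** Listing the partitions of $6$ gives the following bounds.

| $\sum a_i^2$ | 6 | 8 | 10 | 12 | $\ge14$ |
|---|---|---|---|---|---|
| $\sum a_ia_{i+1}$ is at most | 5 | 6 | 8 | 8 | 9 |
| $G$ is at most | 4 | 4 | 6 | 4 | 4 |

The value $6$ is attained by $a=(1,2,2,1,0,\dots,0)$, which gives an admissible vector. All maximizers have $\sum a_i^2=10$. Hence for $n\ge13$ and $d=n-6$, the pole order exceeds (1) by $2$. ∎

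For example, for three $9\times9$ matrices the pole at $e^{2\pi i/5}$ has order $33$, while (1) predicts $32$.

**Remark.** The same examples disprove [Be, Conjecture 2], which predicts the order (1) for the mixed trace ring when $n/2<d<n$. Over the simple locus this module is locally free with fibre $\mathrm{Mat}_n$, on which $\sigma$ acts by conjugation by $g$. So each term of (7) is multiplied by $|\operatorname{tr}g|^2\ge0$. For the two maximizers above, $\operatorname{tr}g$ equals $(1+\zeta)^2$ and $(1+\zeta)(1+\zeta+\zeta^2)$. Both are nonzero, so the pole again has order $D$.
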